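\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[Sums of two PI-algebras]{Sums of two PI-algebras, their PI-degree and their codimension growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W=B+C$ be an associative ring which is the sum of two subrings satisfying polynomial identities of degrees $d_1$ and $d_2$. K\c{e}pczyk proved that $W$ is a PI-ring, answering a question of Beidar and Mikhalev. We give this theorem a sharp quantitative form. If $W$ is semiprime, it satisfies the standard identity of degree $d_1+d_2-1$, and in general it satisfies a power of that identity. For algebras over a field of characteristic zero we show that $W$ has a nilpotent ideal $N$ with $\exp(W/N)\leq(\exp(B)+\exp(C))^2$. Equality occurs for all values of $\exp(B)$ and $\exp(C)$.
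\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be an associative ring, not necessarily unital, and suppose that $W=B+C$, where $B$ and $C$ are subrings satisfying polynomial identities. Beidar and Mikhalev \cite{BM} asked whether $W$ must satisfy a polynomial identity. The question goes back to Kegel's theorem that a sum of two nilpotent rings is nilpotent \cite{Keg}. It was answered affirmatively by K\c{e}pczyk \cite{Kep}. For three summands the answer is negative \cite{Bok}.

There is a parallel theorem for an algebra $W$ graded by a finite group $G$: if the identity component $W_e$ is PI, so is $W$ \cite{BC}. Its quantitative form is the inequality $\exp(W)\leq|G|^2\exp(W_e)$, conjectured by Bahturin and Zaicev \cite{BZ} and proved by Aljadeff \cite{Al}. Our purpose is to find the quantitative form of K\c{e}pczyk's theorem. We write $\St_m$ for the standard polynomial of degree $m$.

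\begin{theorem}\label{degree}
Let $W=B+C$ be a ring, or an algebra over any field, where the subrings (subalgebras) $B$ and $C$ satisfy identities of degrees $d_1$ and $d_2$. Then every prime quotient of $W$ has PI-degree at most $(d_1+d_2-1)/2$. In particular, if $W$ is semiprime, it satisfies $\St_{d_1+d_2-1}$. In general $W$ satisfies a power of this polynomial.
\end{theorem}

\begin{theorem}\label{exponent}
Let $W=B+C$ be an algebra over a field of characteristic zero, where $B$ and $C$ are PI-subalgebras. Then $W$ has a nilpotent ideal $N$ such that
$$
\exp(W/N)\leq(\exp(B)+\exp(C))^2 .
$$
\end{theorem}

The PI-degree $\lfloor(d_1+d_2-1)/2\rfloor$ is attained whenever $d_1+d_2$ is even and greater than $2$. The bound in Theorem \ref{exponent} is attained for all values of the two exponents, and the ideal $N$ cannot be omitted (see Remark \ref{sharp}).

Degree bounds have been published under additional hypotheses. If $B$ and $C$ are commutative, then $W$ satisfies $[x,y][z,t]$ \cite{BG}. Bounds assuming conditions such as $(BC)^k\subseteq B$ are given in \cite{FGL} and \cite{KLP}. It is also shown in \cite{KLP} that $W$ need not satisfy any identity of degree less than $d_1d_2$, so the additive bound of Theorem \ref{degree} can hold only modulo the radical. We use K\c{e}pczyk's theorem in the proofs, and we do not estimate the power in Theorem \ref{degree} or the nilpotency index of $N$.

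Both results rest on a statement about matrices: if $M_n=B+C$, then $B$ and $C$ contain copies of upper triangular matrix algebras whose sizes add up to at least $n$. Section 2 reduces the problem to this statement. For Theorem \ref{exponent} we follow \cite{Al} in combining Kemer's theory with the formula of Giambruno and Zaicev for the exponent. The decomposition $W=B+C$ is carried over to a finite dimensional superalgebra by Amitsur's method of direct powers. In Section 3 we prove the statement about matrices by induction on $n$. The main step degenerates the centralizer of an idempotent to the centralizer of a matrix of square zero.

\section{Preliminaries and reduction to matrix algebras}

By an \emph{identity of degree $d$} we mean an identity
$$
\sum_{\sigma\in S_d}\alpha_\sigma x_{\sigma(1)}\cdots x_{\sigma(d)}=0,\qquad \alpha_{1}=1,
$$
with coefficients in $\mathbb{Z}$ or in the ground field. For an algebra $W$, we denote its ideal of identities by $\id(W)$ and its codimensions by $c_n(W)$. In characteristic zero the limit $\exp(W)=\lim\sqrt[n]{c_n(W)}$ exists for every PI-algebra \cite{GZ}. It is $0$ if $W$ is nilpotent.

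We need two results on PI-rings. The first applies also to algebras over a field, since by a theorem of Amitsur a PI-algebra satisfies a power of a standard polynomial.

\begin{theorem}[K\c{e}pczyk \cite{Kep}]\label{Kepczyk}
A ring which is the sum of two PI-subrings is a PI-ring.
\end{theorem}

\begin{theorem}[Posner, Rowen; see \cite{Row}]\label{Posner}
A prime PI-ring of PI-degree $n$ embeds in $M_n(K)$, for some algebraically closed field $K$, as a subring which spans $M_n(K)$ over $K$.
\end{theorem}

Let $A$ be a finite dimensional superalgebra over an algebraically closed field $K$ of characteristic zero. Then $A=A^{(1)}\oplus\cdots\oplus A^{(q)}\oplus J$, where $J$ is the radical and the \emph{components} $A^{(j)}$ are simple superalgebras. A simple superalgebra is either $M_n(K)$, graded so that the matrix units are homogeneous, or
$$
Q_n(K)=M_n(K)\oplus M_n(K)c,
$$
where $c$ is odd and central and $c^2=1$. Let $I_j$ be the ideal generated by $A^{(j)}$. We define $\kappa(A)$ to be the maximum of $\dim A^{(j_1)}+\cdots+\dim A^{(j_s)}$ over all sequences of distinct indices such that $I_{j_1}\cdots I_{j_s}\neq0$, or equivalently $A^{(j_1)}J\cdots JA^{(j_s)}\neq0$. If $A$ is nilpotent, $\kappa(A)=0$. Let $E$ be the Grassmann algebra and $A^*=A_0\otimes E_0\oplus A_1\otimes E_1$ the Grassmann envelope.

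\begin{theorem}[Kemer \cite{Kem}; Giambruno and Zaicev \cite{GZ}]\label{KGZ}
For every PI-algebra $W$ over a field $F$ of characteristic zero there is a finite dimensional superalgebra $A$ over an algebraically closed extension of $F$ with $\id(W)=\id(A^*)$. For every finite dimensional superalgebra $A$ over such a field, $\exp(A^*)=\kappa(A)$.
\end{theorem}

We now reduce Theorem \ref{exponent} to the following statement.

\begin{proposition}\label{simple}
Let $S$ be a finite dimensional simple superalgebra over an algebraically closed field of characteristic zero. If $S=B+C$ with $B$ and $C$ graded subalgebras, then $\dim S\leq(\kappa(B)+\kappa(C))^2$.
\end{proposition}

\begin{lemma}\label{reduction}
Proposition \ref{simple} implies Theorem \ref{exponent}.
\end{lemma}

\begin{proof}
By Theorems \ref{Kepczyk} and \ref{KGZ}, $\id(W)=\id(A^*)$ with $A$ finite dimensional. Put $I=\id((A/J)^*)$. Since $J$ is nilpotent, a power of $I$ lies in $\id(W)$. Hence the values of $I$ on $W$ form a nilpotent ideal $N$. The superalgebra $A/J$ is defined over $\mathbb{Q}$, and codimensions do not change under extension of scalars, so $\exp(W/N)\leq\kappa(A/J)$. It is therefore enough to show that
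$$
\dim S\leq(\exp(B)+\exp(C))^2
$$
for every component $S$ of $A$.

For a multilinear graded polynomial $f$, let $\tilde f$ be obtained by multiplying each monomial by the sign of the permutation of its odd variables. Then $f$ vanishes on a superalgebra if and only if $\tilde f$ vanishes on its Grassmann envelope. Also, $f$ vanishes on $W\otimes E$, graded by the second factor, if and only if $\tilde f$ is an ordinary identity of $W$. As $\id(W)\subseteq\id(S^*)$, it follows that $S$ satisfies all graded identities of $W\otimes E$.

Let $a=\dim S_0$ and $b=\dim S_1$. Consider
$$
g=\sum_{\sigma\in S_a,\ \pi\in S_b}(-1)^\sigma(-1)^\pi\,
y_0x_{\sigma(1)}y_1\cdots x_{\sigma(a)}y_a\,z_{\pi(1)}y_{a+1}\cdots z_{\pi(b)}y_{a+b},
$$
where the $x$'s are even and the $z$'s are odd. Substitute the standard bases of $S_0$ and $S_1$ for the $x$'s and $z$'s. We can then substitute matrix units for the $y$'s so that exactly one term survives and equals $e_{11}$ or $e_{11}c$. We give the $y$'s the parities of these matrix units. Thus no power of $g$ is a graded identity of $S$, and so none is a graded identity of $W\otimes E$. Choosing a nonzero evaluation of each power, we find that $g$ has a value $w$ which is not nilpotent in the superalgebra $R=\prod_{m\geq1}(W\otimes E)$.

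The algebra $R$ is PI by Regev's theorem \cite{Reg}. Choose a prime ideal containing no power of $w$. By Theorem \ref{Posner} it is the kernel of a homomorphism $\varphi:R\to M_n(K)$. The map $u_0+u_1\mapsto\varphi(u_0)+\varphi(u_1)c$ is a graded homomorphism from $R$ to $Q_n(K)$. The $K$-span of its image is a finite dimensional superalgebra in which the image of $w$ is not nilpotent. This superalgebra therefore has a simple graded quotient $S'$ on which $g$ does not vanish. Since $g$ is alternating in the $x$'s and in the $z$'s, we get $\dim_K S'\geq a+b=\dim S$.

Finally, $S'=B'+C'$, where $B'$ and $C'$ are the $K$-spans of the images of $\prod(B\otimes E)$ and $\prod(C\otimes E)$. By the sign rule above, $(B')^*$ satisfies the identities of $B$. Hence $\kappa(B')\leq\exp(B)$, and likewise $\kappa(C')\leq\exp(C)$. Proposition \ref{simple}, applied to $S'$, completes the proof.
\end{proof}

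For $S=Q_n(K)$ a dimension count suffices.

\begin{lemma}\label{queer}
Every graded subalgebra $B$ of $Q_n(K)$ satisfies
$$
\dim B\leq n(n-1)+\kappa(B).
$$
Consequently Proposition \ref{simple} holds for $S=Q_n(K)$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write $B=B_0\oplus B_1c$ with $B_0,B_1\subseteq M_n(K)$. Then $B^\circ=B_0+B_1$ is a subalgebra of $M_n(K)$. Let $T\subseteq K^n$ be a nonzero $B^\circ$-invariant subspace of least dimension $t$. Put $\mathcal{H}=\Hom(K^n,T)$ and $N_i=B_i\cap\mathcal{H}$. Then $N=N_0\oplus N_1c$ is a graded ideal of $B$, and $B/N$ embeds in $Q_{n-t}(K)$.

Both $N_0+N_1$ and $N_0\cap N_1$ are $B^\circ$-subbimodules of $\mathcal{H}$. By Burnside's theorem $B^\circ+K1$ induces all of $\End(T)$. Hence each of the two has the form $\Hom(K^n/T',T)$ with $T'$ invariant. By the choice of $T$, each either equals $\mathcal{H}$ or has dimension at most $t(n-t)$. If exactly $j$ of the two equal $\mathcal{H}$, then
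$$
\dim N\leq2t(n-t)+jt^2 .
$$

We claim that $\kappa(B)\geq\kappa(B/N)+jt^2$. This is clear for $j=0$, so let $j\geq1$. The image $B_T$ of $B$ in $\End(T)\oplus\End(T)c$ has dimension at least $jt^2$. It acts faithfully on the sum of the two simple modules obtained from $T$ by setting $c=\pm1$, and a nonzero graded ideal acts nontrivially on both. So $B_T$ is a simple superalgebra, and it is the image of a component $B^{(1)}$ of $B$. The ideal $N$ maps onto $B_T$. Thus the identity element of $B^{(1)}$ is nilpotent modulo $N$, which gives $B^{(1)}\subseteq N$. If $B/N$ is nilpotent, the claim follows. Otherwise, components realizing $\kappa(B/N)$ lift to components of $B$ different from $B^{(1)}$, and the ideals they generate have a nonzero product $\Pi$. Let $B$ act on $K^n$ with $c=1$. Since $\Pi$ is graded, $\Pi K^n\neq0$. Therefore $B^{(1)}N\Pi K^n=B^{(1)}T\neq0$, and the claim follows.

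By induction,
$$
\dim B\leq(n-t)(n-t-1)+2t(n-t)+\kappa(B)\leq n(n-1)+\kappa(B).
$$
If $Q_n(K)=B+C$, we deduce that $\kappa(B)+\kappa(C)\geq2n$, while $\dim Q_n(K)=2n^2$.
\end{proof}

It remains to treat matrix algebras. From now on $K$ is an algebraically closed field of any characteristic. Let $UT_r$ denote the algebra of upper triangular $r\times r$ matrices over $K$.

\begin{definition}
For a finite dimensional $K$-algebra $B$, let $\tau(B)$ be the largest $r\geq0$ such that $B$ has a subalgebra isomorphic to $UT_r$. The embedding is not required to be unital.
\end{definition}

\begin{lemma}\label{compare}
Let $B$ be a subalgebra of $M_n(K)$.
\begin{enumerate}
\item If $B$ satisfies an identity of degree $d$, then $2\tau(B)\leq d$ and $2\tau(B+K1)\leq d+1$.
\item If $K$ has characteristic zero and $B$ is a superalgebra, then $\tau(B)\leq\kappa(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
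(1) Every initial segment of the staircase $e_{11},e_{12},e_{22},\ldots,e_{rr}$ has exactly one ordering with nonzero product. So $UT_r\subseteq B$ implies $d>2r-1$. If $UT_r\subseteq B+K1$, then $B$ contains the staircase except possibly for one diagonal term. The remaining terms have the same property, so $d>2r-2$.

(2) Let $UT_r\subseteq B$. The idempotent $e_{ii}$ belongs to the sum of those $I_j$ for which its projection to $B^{(j)}$ is nonzero, because it is nilpotent modulo that sum. Since the product of the staircase is nonzero, there is a nonzero product $I_{j_1}\cdots I_{j_r}$ such that $e_{ii}$ has nonzero projection to $B^{(j_i)}$ for each $i$. Nonzero orthogonal idempotents are linearly independent, so an index $j$ occurs at most $\dim B^{(j)}$ times. The product stays nonzero when repeated factors are deleted. Hence $r\leq\kappa(B)$.
\end{proof}

We can now state the result on which both theorems depend.

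\begin{theorem}\label{Main}
Let $M_n(K)=B+C$, where $n\geq1$ and $B$ and $C$ are subalgebras. Then
$$
\tau(B)+\tau(C)\geq n .
$$
If $B$ and $C$ both contain the identity matrix, then $\tau(B)+\tau(C)\geq n+1$.
\end{theorem}

Together with Lemma \ref{compare}(2), this gives Proposition \ref{simple} for $S=M_n(K)$. Theorem \ref{exponent} then follows from Lemmas \ref{reduction} and \ref{queer}.

To deduce Theorem \ref{degree}, take a prime quotient of $W$. It is PI by Theorem \ref{Kepczyk}. Let $n$ be its PI-degree. By Theorem \ref{Posner}, $M_n(K)=\bar B+\bar C$, where $\bar B$ and $\bar C$ are the $K$-spans of the images of $B$ and $C$. They satisfy identities of degrees $d_1$ and $d_2$. If one of the degrees is odd, then
$$
n\leq\tau(\bar B)+\tau(\bar C)\leq\lfloor d_1/2\rfloor+\lfloor d_2/2\rfloor\leq(d_1+d_2-1)/2 .
$$
If both are even, then
$$
n+1\leq\tau(\bar B+K1)+\tau(\bar C+K1)\leq(d_1+d_2)/2 .
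$$
Put $s=d_1+d_2-1$. By the Amitsur--Levitzki theorem, all values of $\St_s$ on $W$ lie in the prime radical. They are therefore nilpotent, and they are zero if $W$ is semiprime. The direct power of $W$ indexed by the set $W^s$ satisfies the same hypotheses. Evaluating $\St_s$ there on the $s$ coordinate functions shows that some power of $\St_s$ is an identity of $W$.

\begin{remark}\label{sharp}
The following examples justify the claims of sharpness.

(1) Let $n=a+b$. Let $B$ be spanned by the strictly upper triangular matrices and the $e_{ii}$ with $i\leq a$. Let $C$ be spanned by the strictly lower triangular matrices and the $e_{ii}$ with $i>a$. Then $M_n=B+C$, and by Theorem \ref{KGZ} the exponents of $B$, $C$ and $M_n$ are $a$, $b$ and $(a+b)^2$.

(2) The algebra $UT_m$ has exponent $m$. It is the sum of a commutative and a nilpotent subalgebra. So $\exp(W)$ itself is not bounded by any function of $\exp(B)$ and $\exp(C)$.

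(3) The algebra $M_{k+r}$ is the sum of the left ideals formed by the first $k$ and the last $r$ columns. These satisfy $\St_{2k+1}$ and $\St_{2r+1}$. This settles the case where $d_1$ and $d_2$ are odd.

(4) Let $d_1=2k$ and $d_2=2r+2$, where we may assume $r<k$. Write $K^{k+r}=V_1\oplus V_2\oplus V_3$ with $V_1=V_3=K^r$, and let $\Delta$ be the diagonal of $V_1\oplus V_3$. Let $B\cong M_k\times M_r$ be the stabilizer of the complementary subspaces $V_2\oplus\Delta$ and $V_3$. Let $C$ consist of the maps which send the whole space into $V_1\oplus V_2$ and send $V_1\oplus V_2$ into $V_1$. An element of $B\cap C$ kills $V_3$, so its image lies in $V_1$, so it also kills $V_2\oplus\Delta$. Thus $B\cap C=0$. As $\dim C=2kr$, we get $M_{k+r}=B+C$. The algebra $B$ satisfies $\St_{2k}$. The algebra $C$ satisfies $\St_{2r}(x_1,\ldots,x_{2r})yz$, and hence $\St_{2r+2}$.
\end{remark}

\section{Proof of Theorem \ref{Main}}

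We begin with a description of $\tau$ which behaves well under passage to submodules and quotients. Let $A$ be a finite dimensional unital $K$-algebra. For $x\in A$ and $\alpha\in K$, let $e_\alpha(x)\in K[x]$ be the spectral idempotent of $x$ at $\alpha$. On every $A$-module it acts as the projection onto the generalized $\alpha$-eigenspace of $x$.

\begin{definition}
Let $X$ be an $A$-module and $x\in A$. A finite set $\Lambda\subseteq K$ is \emph{$x$-linked in $X$} if it is empty, or if its elements can be ordered as $\alpha_1,\ldots,\alpha_r$ so that
$$
e_{\alpha_1}(x)\,A\,e_{\alpha_2}(x)\,A\cdots A\,e_{\alpha_r}(x)\,X\neq0 .
$$
\end{definition}

This notion depends only on the images of $A$ and $x$ in $\End(X)$. A linked set consists of eigenvalues of $x$ on $X$, and its subsets are linked.

\begin{lemma}\label{linked}
The following hold.
\begin{enumerate}
\item If $X$ is faithful, then $\tau(A)$ is the largest size of a set which is $x$-linked in $X$ for some $x\in A$.
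\item Let $Y$ be a submodule of $X$. A set which is $x$-linked in $X$ is the union of a set $x$-linked in $Y$ and a set $x$-linked in $X/Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $e_i=e_{\alpha_i}(x)$ and suppose that $e_1a_1e_2\cdots a_{r-1}e_rX\neq0$. For $i\leq j$ put $p_{ij}=e_ia_ie_{i+1}\cdots a_{j-1}e_j$.

(1) The $p_{ij}$ are nonzero and multiply like matrix units, so they span a copy of $UT_r$. Conversely, given $UT_r\subseteq A$, take $x=\sum\alpha_ie_{ii}$ with distinct nonzero $\alpha_i$.

(2) If $p_{1r}X\not\subseteq Y$, the whole set is linked in $X/Y$. Otherwise let $j$ be the largest index with $p_{jr}X\subseteq Y$. Then $\{\alpha_{j+1},\ldots,\alpha_r\}$ is linked in $X/Y$. Moreover $0\neq p_{1j}p_{jr}X\subseteq p_{1j}Y$, so $\{\alpha_1,\ldots,\alpha_j\}$ is linked in $Y$.
\end{proof}

The next lemma finds the block of $B$ on which the induction will operate.

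\begin{lemma}\label{block}
Let $\dim V=n$, and let $B\subseteq\End(V)$ be a subalgebra containing $1$ with $\dim B>n^2/2$. Then there are an idempotent $e\in B$, of rank $k$ say, and $B$-submodules $V_1\subseteq V_2$ of $V$ with the following properties.
\begin{enumerate}
\item $eBe=e\End(V)e$.
\item $V_2/V_1$ is the direct sum of two submodules of dimensions $k$ and $l$, where $0\leq l<k$.
\item $e$ annihilates $V_1$ and $V/V_2$.
\item $V_1\subseteq BeV$, and $eBv\neq0$ for every $v\in V\setminus V_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the radical of $B$. Let $e$ run over the identity elements of the simple components of a maximal semisimple subalgebra. Summing $\dim eB+\dim Be$ over all $e$ gives $2\dim B>n^2$. Hence for some $e$,
\begin{equation}\label{excess}
\dim eB+\dim Be>n\dim eV .
\end{equation}
Let the corresponding component be $M_k(K)$. Write $\dim eV=km$ and $f=1-e$.

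The spaces $eBf$ and $fBe$ lie in $J$, so they are orthogonal for the trace form. This form is a perfect pairing between $e\End(V)f$ and $f\End(V)e$. Therefore
$$
\dim eBf+\dim fBe\leq km(n-km).
$$
The $eBe$-module $eV$ has $m$ composition factors of dimension $k$, all annihilated by $eJe$. So $\dim eBe\leq k^2+k^2\binom m2$. Adding up,
$$
\dim eB+\dim Be\leq nkm+k^2(2-m).
$$
Comparison with \eqref{excess} gives $m=1$. This proves (1) and shows that $eJe=0$.

Consider the submodules $V'=\{v\in V: eBv=0\}$ and $V''=BeV$. By (1), $Be$ and $eB$ are modules over $\End(eV)$, on the right and on the left respectively. Hence $Be=\Hom(eV,V'')$ and $eB=\Hom(V/V',eV)$. Inequality \eqref{excess} now says that $\dim V''>\dim V'$.

Put $V_1=V'\cap V''$ and $V_2=V'+V''$, so that $V_2/V_1=V''/V_1\oplus V'/V_1$. Since $eBfBe\subseteq eJe=0$, we have $fV''\subseteq V'$. As $eV'=0$, it follows that $V''=eV\oplus V_1$. Thus $\dim V''/V_1=k>\dim V'/V_1$, which is (2). Properties (3) and (4) follow from the definitions of $V'$ and $V''$.
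\end{proof}

If $l=0$, the block $V_2/V_1$ can simply be deleted. If $l>0$, we shall first replace the algebra $M_k\times M_l$ acting on $V_2/V_1$ by a block triangular algebra with diagonal blocks of sizes $l$, $k-l$, $l$, the first and last blocks being equal. To do this in every characteristic we need a lifting lemma. It combines Haboush's theorem with the transfer principle of invariant theory (see \cite{Gro}).

\begin{lemma}\label{lift}
Let a reductive group $\Gamma$ act on an affine variety $\mathbb{A}$. Let $Y\subseteq\mathbb{A}$ be a closed $\Gamma$-stable subvariety and $H\subseteq\Gamma$ a closed subgroup. If $f\in K[Y]$ is an $H$-semi-invariant of weight $\chi$, then for some $q\geq1$ the function $f^q$ is the restriction of an $H$-semi-invariant on $\mathbb{A}$ of weight $\chi^q$.
\end{lemma}

\begin{proof}
We use the following form of Haboush's theorem (\cite{Hab}, \cite[Lemma A.1.2]{MFK}). If $R\to R'$ is an equivariant surjection of commutative algebras with rational $\Gamma$-actions, then every invariant of $R'$ has a power which is the image of an invariant of $R$.

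Let $\mathcal{R}_q$ be the space of all $u\in K[\Gamma]$ such that $u(\gamma h)=\chi(h)^qu(\gamma)$ for $\gamma\in\Gamma$ and $h\in H$. The group $\Gamma$ acts on the graded algebra $\mathcal{R}=\bigoplus_{q\geq0}\mathcal{R}_q$ by left translations. The map $\hat f:\gamma\mapsto\gamma\cdot f$ is an invariant element of $K[Y]\otimes\mathcal{R}_1$. Hence some power $\hat f^q$ lifts to an invariant $\Phi\in K[\mathbb{A}]\otimes\mathcal{R}_q$. Regard $\Phi$ as a map $\Gamma\to K[\mathbb{A}]$. Then $\Phi(1)$ restricts to $f^q$, and $h\cdot\Phi(1)=\Phi(h)=\chi(h)^q\Phi(1)$ for $h\in H$.
\end{proof}

For $x\in\End(X)$ let $Z(x)$ denote its centralizer. The degeneration of a semisimple conjugacy class to a nilpotent one is classical (see \cite{BK}). The point of the next lemma is that being a supplement to a given subalgebra survives the degeneration, although it is an open condition.

\begin{lemma}\label{degeneration}
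Let $\dim X=m>2l$, and let $D\subseteq\End(X)$ be a subalgebra containing $1$. Suppose that $D+Z(\epsilon)=\End(X)$ for some idempotent $\epsilon$ of rank $l$. Then $D+Z(\nu)=\End(X)$ for some $\nu$ of rank $l$ with $\nu^2=0$.
\end{lemma}

\begin{proof}
We may assume $l\geq1$. Let $Z$ be any subalgebra containing $1$. The group $D^\times\times Z^\times$ acts on $\GL(X)$ by left and right multiplication, and the stabilizer of $g$ is isomorphic to $(D\cap gZg^{-1})^\times$. The orbit of $g$ therefore has dimension $\dim(D+gZg^{-1})$. So it is dense if and only if $D+gZg^{-1}=\End(X)$.

Let $\Gamma=\GL(X)\times\GL_l$ act on $\mathbb{A}=\Hom(K^l,X)\times\Hom(X,K^l)$ by
$$
(g,a)(\iota,\xi)=(g\iota a^{-1},a\xi g^{-1}),
$$
and put $H=D^\times\times\GL_l$. For $t\in K$ let $Y_t$ be defined by the equation $\xi\iota=t\cdot1$.

Suppose $t\neq0$. Then $\GL(X)$ is transitive on $Y_t$. Choose $y=(\iota,\xi)\in Y_t$ with $\iota\xi=t\epsilon$. We have $Z(\epsilon)^\times y=\GL_l\,y$, and so $Hy=D^\times Z(\epsilon)^\times y$. By hypothesis $D^\times Z(\epsilon)^\times$ is dense in $\GL(X)$. Hence
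\begin{equation}\label{dense}
H\text{ has a dense orbit on }Y_t\text{ for every }t\neq0 .
\end{equation}

Next consider the scheme $Y_0$, which is cut out by $l^2$ equations. Let $Y^\circ\subseteq Y_0$ be the open set where $\iota$ and $\xi$ have rank $l$. There the map $(\iota,\xi)\mapsto\xi\iota$ has surjective differential, so $Y^\circ$ is smooth of dimension $2lm-l^2$. The locus in $Y_0$ where $\iota$ has rank $r$ has dimension
$$
r(m+l-r)+l(m-r)=lm+r(m-r).
$$
For $r<l$ this is less than $2lm-l^2$ by at least $m-2l+1\geq2$. The same holds for $\xi$. Thus $Y_0$ is a complete intersection, it is normal by Serre's criterion, and regular functions on $Y^\circ$ extend to $Y_0$.

The group $\GL(X)$ is transitive on $Y^\circ$. Fix $y_0=(\iota_0,\xi_0)\in Y^\circ$ with stabilizer $Z_0\subseteq\GL(X)$, and put $\nu=\iota_0\xi_0$. Then $\nu$ has rank $l$ and square zero. The differential of the orbit map has kernel $\{u:u\iota_0=0,\ \xi_0u=0\}$, of dimension $(m-l)^2$, so it is surjective. Hence $Y^\circ\cong\GL(X)/Z_0$. The group $Z_0$ lies in $Z(\nu)^\times$. It consists of the block triangular matrices for the flag $\im\nu\subseteq\ker\nu$ whose first and last diagonal blocks are the identity. In particular, its characters are powers of the determinant.

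Assume now that the conclusion of the lemma fails. Then $D^\times\times Z(\nu)^\times$ has no dense orbit on $\GL(X)$. By Rosenlicht's theorem \cite{Ros} it has a nonconstant invariant rational function. Write this function as $f_1/f_2$, where $f_1$ and $f_2$ are coprime polynomials in the matrix entries. Then $f_1$ and $f_2$ are semi-invariants of the same weight. After multiplying both by an integer power of the determinant, we may assume that they are right $Z_0$-invariant. They then define regular functions on $Y^\circ$, and hence on $Y_0$. For each $a\in\GL_l$ there is $z\in\GL(X)$ with $ay_0=zy_0$, and this $z$ commutes with $\nu$. It follows that $f_1,f_2\in K[Y_0]$ are $H$-semi-invariants of the same weight.

By Lemma \ref{lift} there are $q\geq1$ and $H$-semi-invariants $F_1,F_2$ on $\mathbb{A}$, of the same weight, which restrict to $f_1^q$ and $f_2^q$. By \eqref{dense} they are linearly dependent on each $Y_t$ with $t\neq0$. Choose $\xi_1$ with $\xi_1\iota_0=1$, and put $y_t=(\iota_0,\xi_0+t\xi_1)\in Y_t$. For $g,g'\in\GL(X)$, the equality
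$$
F_1(gy_t)F_2(g'y_t)=F_2(gy_t)F_1(g'y_t)
$$
holds for all $t\neq0$, and therefore for $t=0$. This makes $(f_1/f_2)^q$ constant, a contradiction.
\end{proof}

We turn to the proof of Theorem \ref{Main}. Write $M_n(K)=\End(V)$, and assume first that $B$ and $C$ contain $1$. We prove that $\tau(B)+\tau(C)\geq n+1$ by induction on $n$.

Since $B\cap C\neq0$, we have $\dim B+\dim C>n^2$. So we may assume that $\dim B>n^2/2$. Take $e$, $k$, $l$, $V_1$, $V_2$ from Lemma \ref{block}, and put $X=V_2/V_1$. If $k=n$, then $B=\End(V)$ and $\tau(C)\geq1$, and we are done. This includes the case $n=1$. Assume from now on that $k<n$. In four steps we construct a decomposition of a matrix algebra of size $n-(k-l)$ and compare it with the given one.

\medskip
\underline{Step 1} (degeneration of $B$)

Let $\widehat B$ be the algebra of all endomorphisms which preserve $V_1$ and $V_2$ and act on $V_1\oplus V/V_2$ as some element of $B$ does. It contains $B$ and maps onto $\End(X)$. For a subalgebra $Z\subseteq\End(X)$, let $B[Z]$ be its preimage in $\widehat B$. Let $D\subseteq\End(X)$ be the image of $C\cap\widehat B$. Since $\widehat B+C=\End(V)$, we have
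\begin{align*}
B[Z]+C=\End(V)&\iff B[Z]+(C\cap\widehat B)=\widehat B\\
&\iff Z+D=\End(X).
\end{align*}
Let $\epsilon$ be the projection of $X$ onto the summand of dimension $l$ in Lemma \ref{block}(2). Then $B\subseteq B[Z(\epsilon)]$, so $Z(\epsilon)+D=\End(X)$. As $\dim X=k+l>2l$, Lemma \ref{degeneration} provides $\nu\in\End(X)$ of rank $l$ and square zero such that $B'=B[Z(\nu)]$ satisfies
$$
B'+C=\End(V).
$$
Let $U_1$ and $U_2$ be the preimages of $\im\nu$ and $\ker\nu$ in $V_2$. We obtain $B'$-submodules
$$
V_1\subseteq U_1\subseteq U_2\subseteq V_2,\qquad\dim U_2/U_1=k-l .
$$
The map $\nu$ induces an isomorphism between the $l$-dimensional $B'$-modules $V_2/U_2$ and $U_1/V_1$.

\medskip
\underline{Step 2} (deletion of the middle block)

Put $V^\flat=U_1\oplus V/U_2$. Its dimension is $n-(k-l)$, which lies between $1$ and $n-1$. Let $P\supseteq B'$ be the algebra of endomorphisms preserving $U_1$ and $U_2$. Let $\rho:P\to\End(U_1)\times\End(V/U_2)$ be the natural surjection. Define subalgebras of $\End(V^\flat)$, both containing $1$, by
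\begin{align*}
B^\flat&=\rho(B')\oplus\Hom(V/U_2,U_1),\\
C^\flat&=\rho(C\cap P)\oplus\Hom(U_1,V/U_2).
\end{align*}
From $P=B'+(C\cap P)$ we get $\End(V^\flat)=B^\flat+C^\flat$. By induction,
\begin{equation}\label{induction}
\tau(B^\flat)+\tau(C^\flat)\geq n-(k-l)+1 .
\end{equation}

\medskip
\underline{Step 3} (the inequality $\tau(C^\flat)\leq\tau(C)$)

Let $x\in C^\flat$, and let $\Lambda$ be $x$-linked in $V^\flat$. Choose $z\in C\cap P$ such that $\rho(z)$ is the block diagonal part of $x$. By Lemma \ref{linked}(2), $\Lambda=\Lambda_1\cup\Lambda_2$, where $\Lambda_1$ and $\Lambda_2$ are $z$-linked in the $(C\cap P)$-modules $U_1$ and $V/U_2$ respectively. We show that $\Lambda$ is $z$-linked in the $C$-module $V$. This is clear if one of the two sets is empty.

Otherwise let $p_1,p_2\in C\cap P$ be products which exhibit the two sets as linked. Choose $u\in U_1$ and $v\in V$ with $p_1u\neq0$ and $p_2v\notin U_2$. Since $B'+C=\End(V)$ and $B'U_1\subseteq U_2$, the algebra $C$ induces every linear map $U_1\to V/U_2$. So there is $y\in C$ with $yp_1u\equiv v$ modulo $U_2$, and then $p_2yp_1\neq0$. This product contains $e_\alpha(z)$ as a factor for every $\alpha\in\Lambda$. Repeated idempotents can be absorbed into the factors from $C$. Hence $\Lambda$ is linked, and Lemma \ref{linked}(1) gives the inequality.

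\medskip
\underline{Step 4} (the inequality $\tau(B^\flat)\leq\tau(B)-(k-l)$)

Let $x\in B^\flat$, and let $\Lambda$ be $x$-linked in $V^\flat$. Choose $b'\in B'$ such that $\rho(b')$ is the block diagonal part of $x$. By Lemma \ref{linked}(2), $\Lambda$ is a union of four sets, which are $b'$-linked in the $B'$-modules $V_1$, $U_1/V_1$, $V_2/U_2$ and $V/V_2$. The two middle modules are isomorphic and have dimension $l$, so together they contribute at most $l$ elements. Denoting the first and last sets by $\Lambda_1$ and $\Lambda_2$, we have
\begin{equation}\label{middle}
|\Lambda|\leq|\Lambda_1\cup\Lambda_2|+l .
\end{equation}

The algebras $B$ and $B'$ have the same image in $\End(V_1)\times\End(V/V_2)$. Choose $b_0\in B$ with the same image as $b'$. By Lemma \ref{block}(3) we may take $b_0\in(1-e)B(1-e)$. Let $e_{ij}$ be matrix units of $eBe\cong M_k(K)$. Choose distinct scalars $\beta_1,\ldots,\beta_k$ which are not eigenvalues of $b_0$, and put
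$$
b=b_0+\beta_1e_{11}+\cdots+\beta_ke_{kk}\in B .
$$
Then $e_{\beta_i}(b)=e_{ii}$ and $\beta_i\notin\Lambda_1\cup\Lambda_2$. The sets $\Lambda_1$ and $\Lambda_2$ are $b$-linked in the $B$-modules $V_1$ and $V/V_2$. Let $p_1,p_2\in B$ be products which exhibit this, with $p_i=1$ if $\Lambda_i$ is empty. By Lemma \ref{block}(4), $p_1Be\neq0$ and $eBp_2\neq0$. Using Lemma \ref{block}(1) we obtain
$$
p_1\,B\,e_{11}\,B\,e_{22}\cdots B\,e_{kk}\,B\,p_2\supseteq p_1Be_{1k}Bp_2\supseteq(p_1Be)\End(V)(eBp_2)\neq0 .
$$
Thus $\Lambda_1\cup\Lambda_2\cup\{\beta_1,\ldots,\beta_k\}$ is $b$-linked in $V$, and $|\Lambda_1\cup\Lambda_2|+k\leq\tau(B)$. Together with \eqref{middle} this gives the inequality.

\medskip
Steps 3 and 4, combined with \eqref{induction}, yield $\tau(B)+\tau(C)\geq n+1$. This completes the case where both algebras contain $1$.

Finally, let $B$ and $C$ be arbitrary. In $M_{n+1}(K)$ consider the subalgebras
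$$
B^+=\begin{pmatrix}B&V\\0&0\end{pmatrix}+K1,\qquad
C^+=\begin{pmatrix}C&0\\V^*&0\end{pmatrix}+K1,
$$
where $V$ and $V^*$ denote the spaces of columns and rows. Their sum is $M_{n+1}(K)$, so $\tau(B^+)+\tau(C^+)\geq n+2$.

Let $x\in B^+$, and let $\Lambda$ be $x$-linked in $K^{n+1}$. After subtracting a scalar from $x$ and from the elements of $\Lambda$, we may assume that the diagonal blocks of $x$ are $b\in B$ and $0$. By Lemma \ref{linked}(2), the set $\Lambda\setminus\{0\}$ is $b$-linked in the $(B+K1)$-module $V$. For $\alpha\neq0$ the idempotent $e_\alpha(b)$ lies in $B$. Hence the triangular matrix algebra constructed in Lemma \ref{linked}(1) lies in $B$. This shows that $\tau(B^+)\leq\tau(B)+1$. In the same way $\tau(C^+)\leq\tau(C)+1$. Therefore $\tau(B)+\tau(C)\geq n$, and the proof of Theorem \ref{Main} is complete. \qed

\begin{thebibliography}{MFK}

\bibitem[Al]{Al} E. Aljadeff, \emph{Group graded PI-algebras and their codimension growth}, arXiv preprint (2010).

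\bibitem[BG]{BG} Yu. Bahturin and A. Giambruno, \emph{Identities of sums of commutative subalgebras}, Rend. Circ. Mat. Palermo (2) \textbf{43} (1994), 250--258.

\bibitem[BZ]{BZ} Yu. Bahturin and M. Zaicev, \emph{Identities of graded algebras and codimension growth}, Trans. Amer. Math. Soc. \textbf{356} (2004), 3939--3950.

\bibitem[BM]{BM} K. I. Beidar and A. V. Mikhalev, \emph{Generalized polynomial identities and rings which are sums of two subrings}, Algebra and Logic \textbf{34} (1995), 1--5.

\bibitem[BC]{BC} J. Bergen and M. Cohen, \emph{Actions of commutative Hopf algebras}, Bull. London Math. Soc. \textbf{18} (1986), 159--164.

\bibitem[Bok]{Bok} L. A. Bokut', \emph{Embeddings in simple associative algebras}, Algebra and Logic \textbf{15} (1976), 73--90.

\bibitem[BK]{BK} W. Borho and H. Kraft, \emph{\"Uber Bahnen und deren Deformationen bei linearen Aktionen reduktiver Gruppen}, Comment. Math. Helv. \textbf{54} (1979), 61--104.

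\bibitem[FGL]{FGL} B. Felzenszwalb, A. Giambruno and G. Leal, \emph{On rings which are sums of two PI-subrings: a combinatorial approach}, Pacific J. Math. \textbf{209} (2003), 17--31.

\bibitem[GZ]{GZ} A. Giambruno and M. Zaicev, \emph{Exponential codimension growth of PI algebras: an exact estimate}, Adv. Math. \textbf{142} (1999), 221--243.

\bibitem[Gro]{Gro} F. D. Grosshans, \emph{Algebraic homogeneous spaces and invariant theory}, Lecture Notes in Math. 1673, Springer, 1997.

\bibitem[Hab]{Hab} W. J. Haboush, \emph{Reductive groups are geometrically reductive}, Ann. of Math. \textbf{102} (1975), 67--83.

\bibitem[KLP]{KLP} I. Kaygorodov, A. Lopatin and Yu. Popov, \emph{Identities of sum of two PI-algebras in the case of positive characteristic}, arXiv:1411.7395.

\bibitem[Keg]{Keg} O. H. Kegel, \emph{Zur Nilpotenz gewisser assoziativer Ringe}, Math. Ann. \textbf{149} (1963), 258--260.

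\bibitem[Kem]{Kem} A. R. Kemer, \emph{Ideals of identities of associative algebras}, Transl. Math. Monogr. 87, Amer. Math. Soc., 1991.

\bibitem[Kep]{Kep} M. K\c{e}pczyk, \emph{A ring which is a sum of two PI subrings is always a PI ring}, Israel J. Math. \textbf{221} (2017), 481--487.

\bibitem[MFK]{MFK} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem[Reg]{Reg} A. Regev, \emph{Existence of identities in $A\otimes B$}, Israel J. Math. \textbf{11} (1972), 131--152.

\bibitem[Ros]{Ros} M. Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. \textbf{78} (1956), 401--443.

\bibitem[Row]{Row} L. H. Rowen, \emph{Polynomial identities in ring theory}, Academic Press, 1980.

\end{thebibliography}

\end{document}
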